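\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pee}{\mathbb{P}}
\newcommand{\re}{\mathcal{R}}
\newcommand{\vi}{\varphi}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\begin{document}
\title{\bf An Elementary Construction of the\\
Abelian Sandpile on an Infinite Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:} We give a short proof of the theorem of Maes, Redig and
Saada on the thermodynamic limit and the infinite volume dynamics of the
abelian sandpile on the Bethe lattice. The limit measure is written down
as a two-type branching rule. The process is obtained by stabilizing the
initial configuration together with all the sand added up to time $t$.
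No spanning forests, Green's functions or cluster asymptotics are needed.
\end{quote}

\section{Introduction}

In the sandpile model of self-organized criticality \cite{BTW}, a single
grain can change the configuration arbitrarily far from the site where it
falls. The usual constructions of interacting particle systems therefore
do not apply. For the Bethe lattice, Maes, Redig and Saada \cite{MRS}
proved that the finite volume stationary measures nevertheless converge.
The limit $\mu$ is exponentially mixing, its avalanches are finite but
have infinite mean size, and it is stationary for a Markov process in
which every site receives sand, at suitably summable rates.

Their proof enlarges the volume one site at a time and bounds the errors
through the eigenvalues of inhomogeneous products of transfer matrices.
The statements on avalanches rest on the cluster size asymptotics of Dhar
and Majumdar \cite{DM}. The process comes from a limit of semigroups and
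Kolmogorov's theorem, and separate arguments then give its path
regularity, its Poisson representation and its extension to other initial
measures.

Later proofs go through spanning trees. J\'arai \cite[Section 8]{J}
pointed out that the convergence proof of \cite{MRS} concerns
sufficiently regular sequences of volumes, and treated arbitrary ones.
The simplest proof of convergence that we know of is due to J\'arai and
Werning \cite{JW}. It applies to many more graphs than ours, but it needs
a two-phase burning bijection, the wired uniform spanning forest, and the
theorem that the trees of this forest have one end \cite{BLPS}. In that
approach avalanches are controlled by waves and two-component spanning
trees, and the process is still constructed by the method of \cite{MRS};
see \cite{JR}.

The proof given here takes from the literature only the two classical
facts that define the model on a finite graph. It has three steps.
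\begin{enumerate}
\item Dhar and Majumdar divide the allowed configurations on a branch
into a strong and a weak type. Each type arises in exactly four ways from
a height at the top of the branch and the types of the two sub-branches.
We \emph{define} $\mu$ by choosing uniformly among the four at every
site. Convergence is then a direct count, and the properties of $\mu$ are
read off a table with eight entries.
\item Toppling all sites on one side of an edge moves one grain across
that edge. Together with the least action principle, this bounds an
avalanche by the length of a path of sites of height $3$.
\item The state at time $t$ is defined as the stabilization of
$\eta+N_t$, where $N_t$ counts the added grains. One first moment
identity then gives all the statements on the dynamics.
\end{enumerate}

Several ingredients are borrowed. The two types and the recursion
(\ref{ratio}) come from \cite{DM}. See \cite{RRS} for an account that
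also uses the monotonicity of this recursion, and
\cite[Proposition 3.1]{L} for a criterion equivalent to Lemma~\ref{glue}.
The least action principle is from \cite{FLP}, and stabilization in
infinite volume is developed in \cite{JR,FMR}. Moving a chip across a
bridge is a familiar device in the divisor theory of graphs \cite{BN}.
The short limiting argument for the invariance of $\mu$ under additions
is that of \cite{MRS}. Expected toppling numbers and their monotonicity
are also used there, to extend the process once it has been constructed.
What we add is the use of the table as a construction of $\mu$, the
avalanche bound in step 2, and the direct definition in step 3, which
together make the other tools unnecessary.

Section 2 recalls the finite volume model. Section 3 states the results,
which are Theorems 3.2--3.6 and Proposition 3.1 of \cite{MRS} in the
numbering of the arXiv version. Section 4 contains the proofs.

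\section{Finite Volume Abelian Sandpiles}

Let $S$ be the infinite tree in which every site has three neighbors. The
letters $V,W$ always denote finite subsets of $S$, not necessarily
connected, and $\Z_+=\{0,1,2,\dots\}$.

\subsection{Topplings and Addition Operators}

For $m:S\to\Z$ put $\Delta m(y)=3m(y)-\sum_{z\sim y}m(z)$. A
{\sl configuration} is a map $\zeta:S\to\{1,2,\dots\}$. A site $y$ is
{\sl unstable} if $\zeta(y)>3$, and {\sl toppling} it replaces $\zeta$ by
$\zeta-\Delta\delta_y$. To stabilize $\zeta$ in $V$, one topples unstable
sites of $V$ as long as there are any. The first classical fact
\cite{D,HLMPPW} is:
\begin{itemize}
\item[(F1)] This procedure ends, and the number $u_V(\zeta)(y)$ of
topplings at $y$ does not depend on the order chosen.
\end{itemize}
The function $u_V(\zeta)$ vanishes outside $V$ and depends only on
$\zeta|_V$. For $x\in V$, the {\sl addition operator} $a_{x,V}$ on
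$\Omega_V=\{1,2,3\}^V$ sends $\eta$ to the restriction to $V$ of
$\eta+\delta_x-\Delta u_V(\eta+\delta_x)$.

\subsection{Recurrent Configurations, Stationary Measure}

Let $\deg_F(y)$ be the number of neighbors of $y$ in $F$. A nonempty
finite set $F$ is {\sl forbidden} for an integer valued function $h$ if
$h\le\deg_F$ on $F$. We call $h$ {\sl allowed} on $V$ if no subset of $V$
is forbidden for $h$, and write $\re_V$ for the set of allowed elements
of $\Omega_V$. The second classical fact \cite{D,HLMPPW} is:
\begin{itemize}
\item[(F2)] $\re_V$ is the unique recurrent class of the Markov chain
that applies $a_{x,V}$ at random sites $x\in V$, and each $a_{x,V}$
permutes $\re_V$.
\end{itemize}
The stationary measure $\mu_V$ is thus the uniform measure on $\re_V$.

\subsection{Least Action Principle}

\begin{lemma}[\cite{FLP}]\label{least}
If $m:S\to\Z_+$ satisfies $\zeta-\Delta m\le3$ on $V$, then
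$u_V(\zeta)\le m$.
\end{lemma}

\noindent{\bf Proof:} Let $k$ count the topplings made so far; initially
$k=0\le m$. If $k\le m$ and $k(y)=m(y)$ at some $y\in V$, then
$(\zeta-\Delta k)(y)\le(\zeta-\Delta m)(y)\le3$. So the next toppling is
not at $y$, and $k\le m$ persists. \QED

\section{Main results}

\subsection{Notation, definitions}

Write $d$ for the distance in $S$ and $[x,y]$ for the path from $x$ to
$y$. Fix an origin $o$ and put $|x|=d(o,x)$. Give $\Omega=\{1,2,3\}^S$
the product topology, and let $\re$ be the set of $\eta\in\Omega$ that
are allowed on every $V$. A function on $\Omega$ is {\sl local} if it
depends on finitely many heights. Limits $V\uparrow S$ are taken along
the net of all finite sets, ordered by inclusion. The {\sl cluster}
$C_3(x,\eta)$ is the set of $y$ such that $\eta=3$ on $[x,y]$. We let
$a_{x,V}$ act on $\Omega$ by leaving the heights outside $V$ unchanged.

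\subsection{Thermodynamic limit of stationary measures}

\begin{theorem}\label{thermo}
There is a probability measure $\mu$ on $\Omega$ such that
$\lim_{V\uparrow S}\int f\,d\mu_V=\int f\,d\mu$ for all local $f$.
Moreover:
\begin{enumerate}
\item $\mu(\re)=1$, and $\mu$ is invariant under all automorphisms of $S$.
\item $\mu$ is exponentially mixing: if $f$ and $g$ depend on the heights
in finite connected sets at distance $n\ge1$ from each other, then
\[
|\mathrm{Cov}_\mu(f,g)|\le 8\,\|f\|_\infty\|g\|_\infty\,4^{-n}.
\]
\item All clusters are finite $\mu$-almost surely.
\item $\int|C_3(o,\eta)|\,\mu(d\eta)=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Infinite volume dynamics}

\begin{proposition}\label{addition}
There is a set $\Omega'\subset\re$ with $\mu(\Omega')=1$ on which the
limits $a_x\eta=\lim_{V\uparrow S}a_{x,V}\eta$ exist. The maps $a_x$ send
$\Omega'$ into itself, commute, and preserve $\mu$.
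\end{proposition}

Let $\vi:S\to(0,\infty)$ be addition rates satisfying the summability
condition
\begin{equation}\label{summable}
\sum_{x\in S}\vi(x)2^{-|x|}<\infty .
\end{equation}
Under $\pee$, let $(N_t(x))_{t\ge0}$, $x\in S$, be independent Poisson
processes with rates $\vi(x)$. Put
\[
L_Vf=\sum_{x\in V}\vi(x)(f\circ a_x-f),\qquad
\eta^V_t=\prod_{x\in V}a_x^{N_t(x)}\eta .
\]
The maps $f\mapsto f\circ a_x$ are commuting isometries of $L^1(\mu)$.
Hence $L_V$ is bounded on $L^1(\mu)$, and expanding the exponential gives
$e^{tL_V}f(\eta)=\E f(\eta^V_t)$.

\begin{theorem}\label{process}
Assume (\ref{summable}).
\begin{enumerate}
\item Almost surely under $\mu\times\pee$, the limit
$\eta_t=\lim_{V\uparrow S}\eta^V_t$ exists for all $t\ge0$. It is a
stationary Markov process.
\item This process has a cadlag version.
\item Its transition operators $P_t$ form a contraction semigroup on
$L^1(\mu)$, and $e^{tL_V}\to P_t$ strongly as $V\uparrow S$.
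\item For local $f$, with both the limit and the sum taken in $L^1(\mu)$,
\[
\lim_{t\downarrow0}\frac{P_tf-f}{t}=Lf:=\sum_{x\in S}\vi(x)(f\circ a_x-f).
\]
\end{enumerate}
\end{theorem}

The law of a Markov process is determined by its initial measure and its
semigroup, so this is the process of \cite{MRS}. For a probability
measure $\mu'$ on $\Omega$, write $\mu'\le\mu$ if
$\int f\,d\mu'\le\int f\,d\mu$ for all bounded measurable nondecreasing
$f$.

\begin{theorem}\label{extended}
Assume (\ref{summable}) and let $\mu'\le\mu$. Almost surely under
$\mu'\times\pee$, the products $\eta_t^V$ are well defined and converge
as $V\uparrow S$ for all $t\ge0$. The limit is a Markov process with
initial law $\mu'$.
\end{theorem}

\section{Proofs}

\subsection{Thermodynamic limit of stationary measures}

Fix a neighbor $o'$ of $o$ and hang the tree from the edge $oo'$, so that
$o$ and $o'$ form generation $0$. Every site $x$ has two children
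$x_1,x_2$. Let $T_x$ consist of $x$ and its descendants, and put
$V_x=V\cap T_x$. If $h$ is allowed on $V_x$, define its {\sl type} at $x$
by
\[
\sigma(x)=\begin{cases}
0&\text{if $h-\delta_x$ is also allowed on $V_x$ (strong),}\\
1&\text{otherwise (weak).}
\end{cases}
\]
The type depends only on $h|_{V_x}$, and it is $0$ if $x\notin V$.

\begin{lemma}\label{glue}
Let $h:V\to\Z$.
\begin{enumerate}
\item If $x\in V$ and $h$ is allowed on $V_{x_1}$ and on $V_{x_2}$, then
$h$ is allowed on $V_x$ if and only if $h(x)>\sigma(x_1)+\sigma(x_2)$.
\item If $h$ is allowed on $V_o$ and on $V_{o'}$, then $h$ is allowed on
$V$ if and only if $(\sigma(o),\sigma(o'))\ne(1,1)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Suppose $h$ is allowed on $V_y$ and a forbidden set
$F\subset V$ meets $V_y$. Since $F\cap V_y$ is not forbidden, $F$
contains both ends of the only edge leaving $T_y$. Then $F\cap V_y$ is
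forbidden for $h-\delta_y$, so $\sigma(y)=1$. In case 1, a forbidden
$F\subset V_x$ therefore contains $x$, and
$h(x)\le\deg_F(x)\le\sigma(x_1)+\sigma(x_2)$. In case 2, a forbidden $F$
contains $o$ and $o'$, and both have type $1$.

Conversely, if $\sigma(y)=1$, some $F_y\subset V_y$ is forbidden for
$h-\delta_y$, and it must contain $y$. If
$h(x)\le\sigma(x_1)+\sigma(x_2)$, the union of $\{x\}$ and the sets
$F_{x_i}$ with $\sigma(x_i)=1$ is forbidden for $h$. If
$\sigma(o)=\sigma(o')=1$, so is $F_o\cup F_{o'}$. \QED

Let $x\in V$, let $\eta\in\Omega_V$ be allowed on $V_{x_1}$ and on
$V_{x_2}$, and apply part 1 to $\eta$ and to $\eta-\delta_x$. We find
that $\eta$ is allowed on $V_x$ with type $s$ exactly when the triple
$(\eta(x);\sigma(x_1),\sigma(x_2))$ is in row $s$ of the table
\begin{equation}\label{table}
\begin{array}{c|cccc}
s=0&(2;0,0)&(3;0,0)&(3;0,1)&(3;1,0)\\ \hline
s=1&(1;0,0)&(2;0,1)&(2;1,0)&(3;1,1)
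\end{array}
\end{equation}

\medskip\noindent{\bf Definition of $\mu$.} Choose
$(\sigma(o),\sigma(o'))$ uniformly from $\{(0,0),(0,1),(1,0)\}$. Then,
generation by generation and independently at each site $x$, choose
$(\eta(x);\sigma(x_1),\sigma(x_2))$ uniformly from row $\sigma(x)$. Let
$\mu$ be the law of $\eta$.

\medskip\noindent{\bf Proof of Theorem \ref{thermo}:}

{\sl Convergence.} Let $Z_x(s)$ be the number of elements of $\re_{V_x}$
of type $s$. The constant $3$ is allowed and has type $0$, because every
nonempty finite $F$ has a site with $\deg_F\le1$. So
$r_x=Z_x(1)/Z_x(0)$ is well defined. It vanishes for $x\notin V$, and for
$x\in V$ the table gives
\begin{equation}\label{ratio}
r_x=\frac{(1+r_{x_1})(1+r_{x_2})}{2+r_{x_1}+r_{x_2}}
=\Big(\frac1{1+r_{x_1}}+\frac1{1+r_{x_2}}\Big)^{-1}.
\end{equation}
The right side increases in both variables and equals $(1+r)/2$ when both
equal $r$. By induction $r_x\le1$, and $r_x\ge1-2^{-k}$ as soon as $V$
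contains all sites at distance less than $k$ from $x$. Thus $r_x\to1$ as
$V\uparrow S$.

Fix $n\ge1$. A {\sl pattern} is a possible outcome of the construction of
$\mu$ for the heights in generations $<n$ and the types in generations
$\le n$. All patterns are equally likely in that construction, since both
rows of (\ref{table}) have four entries. Now let $V$ contain the
generations $<n$. By Lemma~\ref{glue}, the heights and types of any
element of $\re_V$ form a pattern, and a given pattern arises from
exactly $\prod_z Z_z(\sigma(z))$ elements, where $z$ runs over generation
$n$. Its $\mu_V$-probability is therefore proportional to
$\prod_z r_z^{\sigma(z)}$, which tends to $1$. So the law of the pattern
under $\mu_V$ tends to the uniform law, and $\mu_V\to\mu$.

\smallskip
1. The local event that $\eta$ is allowed on $W$ has $\mu_V$-probability
one for $V\supset W$, so $\mu(\re)=1$. An automorphism $\gamma$ carries
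$\mu_V$ to $\mu_{\gamma V}$, so it preserves the limit.

\smallskip
2. By part 1 we may assume that the path joining the two sets starts with
$o',o$. If $x$ is its last site, then $f$ depends on $T_{o'}$, $g$
depends on $T_x$, and $d(o,x)=n-1$. The types along $[o,x]$ form a Markov
chain, which by (\ref{table}) moves to $1$ with probability $1/4$ from
$0$ and $1/2$ from $1$. Applying its transition matrix to a function
$\psi$ on $\{0,1\}$ multiplies $\psi(1)-\psi(0)$ by $1/4$. Take for
$\psi$ the conditional mean of $g$ given $\sigma(x)$. Then the two values
of the conditional mean of $g$ given $\sigma(o)$ differ by at most
$2\|g\|_\infty4^{-(n-1)}$. Since $f$ and $g$ are independent given
$\sigma(o)$, the bound follows.

\smallskip
3. Let $q_s$ be the probability that a site of type $s$ starts an
infinite descending path of sites of height $3$. Row $1$ gives
$q_1\le\frac14\cdot2q_1$, so $q_1=0$. Row $0$ then gives
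\[
q_0=\tfrac14(2q_0-q_0^2)+\tfrac14q_0+\tfrac14q_0=q_0-\tfrac14q_0^2,
\]
so $q_0=0$. Any infinite cluster would contain such a path.

\smallskip
4. Let $\alpha_n$ (resp.\ $\beta_n$) be the probability that a given
descending path of $n$ sites has all heights $3$, given that its first
site has type $0$ (resp.\ $1$). With $\alpha_0=\beta_0=1$, the table
gives $\alpha_{n+1}=\frac12\alpha_n+\frac14\beta_n$ and
$\beta_{n+1}=\frac14\beta_n$. Hence $\beta_n=4^{-n}$ and
$\alpha_n+\beta_n=2^{1-n}$. By part 1, any path of $n$ sites has all
heights $3$ with the same probability $p_n$ as a path descending from
$o$, namely $p_n=\frac13(2\alpha_n+\beta_n)=\frac13(2^{2-n}-4^{-n})$. In
particular
\begin{equation}\label{path}
2^{-n}\le p_n\le2^{1-n}.
\end{equation}
There are $3\cdot2^{n-1}$ sites with $|x|=n\ge1$, so
$\int|C_3(o,\eta)|\,d\mu=\sum_xp_{|x|+1}=\infty$. \QED

\subsection{Infinite volume toppling operators}

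For a configuration $\zeta$ put $u(\zeta)=\sup_Vu_V(\zeta)$. This is a
measurable function of $\zeta$. Call $m:S\to\Z_+$ {\sl stabilizing} for
$\zeta$ if $\zeta-\Delta m\le3$ on all of $S$, and call $\zeta$
{\sl stabilizable} if such an $m$ exists.

\begin{lemma}\label{stab}
\begin{enumerate}
\item $u_V(\zeta)$ is nondecreasing in $V$ and in $\zeta$. A
configuration $\zeta$ is stabilizable if and only if $u(\zeta)$ is finite
at every site. In that case $u(\zeta)$ is the smallest stabilizing
function, and $\zeta^\circ:=\zeta-\Delta u(\zeta)$ belongs to $\Omega$.
\item Let $\zeta$ be stabilizable and $\kappa:S\to\Z_+$. Then
$\zeta+\kappa$ is stabilizable if and only if $\zeta^\circ+\kappa$ is,
and in that case
\begin{equation}\label{abelian}
u(\zeta+\kappa)=u(\zeta)+u(\zeta^\circ+\kappa),\qquad
(\zeta+\kappa)^\circ=(\zeta^\circ+\kappa)^\circ .
\end{equation}
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} 1. For $V\subset W$ and $\zeta\le\zeta'$, apply
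Lemma~\ref{least} with $m=u_W(\zeta')$. The same lemma gives
$u(\zeta)\le m$ for every stabilizing $m$. If $u(\zeta)$ is finite, then
$\zeta^\circ=\lim_V(\zeta-\Delta u_V(\zeta))\in\Omega$, so $u(\zeta)$ is
itself stabilizing.

2. A function that stabilizes $\zeta+\kappa$ also stabilizes $\zeta$, so
it is at least $u(\zeta)$. Hence $m\mapsto m-u(\zeta)$ is a bijection
from the stabilizing functions of $\zeta+\kappa$ onto those of
$\zeta^\circ+\kappa$. It matches their smallest elements. \QED

For $\eta\in\Omega$ let $n(x,y,\eta)=u(\eta+\delta_x)(y)$, the number of
topplings at $y$ caused by a grain added at $x$.

\begin{lemma}\label{hole}
If $\eta(z)<3$, then $n(x,y,\eta)$ is at most the number of edges common
to $[z,x]$ and $[z,y]$.
\end{lemma}

\noindent{\bf Proof:} Call this number $m(y)$. Then
$m=\sum_e{\bf 1}_{H_e}$, where $e$ runs over the edges of $[z,x]$ and
$H_e$ is the set of sites that $e$ separates from $z$. If $e=vw$ with
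$v\in H_e$, then $\Delta{\bf 1}_{H_e}=\delta_v-\delta_w$. The sum
telescopes to $\Delta m=\delta_x-\delta_z$. Thus
$\eta+\delta_x-\Delta m=\eta+\delta_z\le3$, and $m$ is stabilizing. \QED

Fix a ray from $x$ through $y$, and apply the lemma to the sites $z$ of
this ray. If $n(x,y,\eta)\ge k\ge1$, its first $d(x,y)+k$ sites must all
have height $3$. So only sites of $C_3(x,\eta)$ topple, and by
(\ref{path})
\begin{equation}\label{green}
G(x,y):=\int n(x,y,\eta)\,\mu(d\eta)\le\sum_{k\ge1}p_{d(x,y)+k}
\le2^{1-d(x,y)}.
\end{equation}

\noindent{\bf Proof of Proposition \ref{addition}:} For $W\ni x$, let
$E_W$ be the event that $C_3(x,\eta)$ and all its neighbors lie in $W$.
It depends only on $\eta|_W$. Let $\eta\in E_W$ and $V\supset W$. The
function $u_V(\eta+\delta_x)\le u(\eta+\delta_x)$ is supported in
$C_3(x,\eta)$, so these topplings change no height outside $W$. It is
therefore stabilizing, and equals $u(\eta+\delta_x)$. This shows that
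\begin{equation}\label{localize}
a_{x,V}\eta=a_{x,W}\eta=(\eta+\delta_x)^\circ
\qquad(\eta\in E_W,\ V\supset W).
\end{equation}

Let $\Omega_0$ be the set of $\eta\in\Omega$ whose clusters are all
finite, and let $\Omega'=\Omega_0\cap\re$. By Theorem~\ref{thermo},
$\mu(\Omega')=1$. On $\Omega_0$ the limit $a_x\eta=(\eta+\delta_x)^\circ$
exists by (\ref{localize}). It differs from $\eta$ at finitely many
sites, so it lies in $\Omega_0$. If $\eta\in\Omega'$, it lies in
$\Omega'$ by (\ref{localize}) and (F2). By (\ref{abelian}),
$a_xa_y\eta=(\eta+\delta_x+\delta_y)^\circ=a_ya_x\eta$.

Finally, let $f$ depend only on the heights in $W$, and let $V\supset W$.
Since $a_{x,V}$ preserves $\mu_V$, (\ref{localize}) gives
\[
\Big|\int(f\circ a_{x,W}-f)\,d\mu_V\Big|\le2\|f\|_\infty\,\mu_V(E_W^c).
\]
The integrand and the event are local, so the same inequality holds for
$\mu$. As $W\uparrow S$ we have $\mu(E_W^c)\to0$, and $a_{x,W}=a_x$ on
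$E_W$. Hence $\int f\circ a_x\,d\mu=\int f\,d\mu$. \QED

\subsection{Poisson representation}

\noindent{\bf Proof of Theorem \ref{process}, parts 1 and 2:} Put
\[
U^V_t=u(\eta+{\bf 1}_VN_t),\qquad U_t=u(\eta+N_t).
\]
Both are nondecreasing in $t$ and in $\eta$. Since
$u_V(\eta+N_t)\le U^V_t\le U_t$, we have $U_t^V\uparrow U_t$ as
$V\uparrow S$.

Let $\eta\in\Omega_0$ and add the finitely many grains of ${\bf 1}_VN_t$
one at a time, in a fixed order. By (\ref{abelian}),
\begin{equation}\label{balance}
\eta^V_t=\eta+{\bf 1}_VN_t-\Delta U^V_t,
\end{equation}
and $U^V_t$ is the sum of the toppling numbers of the single additions.
If $\eta$ has law $\mu$, then given $N_t$ each grain falls on a
configuration of law $\mu$, by Proposition~\ref{addition}. Hence
$\eta_t^V$ has law $\mu$. Writing $\E_\mu$ for expectation under
$\mu\times\pee$, we also get
\begin{equation}\label{moment}
\E_\mu U^V_t(y)=t\sum_{x\in V}\vi(x)G(x,y),\qquad
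\E_\mu U_t(y)=t\sum_{x\in S}\vi(x)G(x,y)<\infty .
\end{equation}
The second identity follows from the first by monotone convergence. The
sum is finite by (\ref{summable}), because (\ref{green}) gives
$G(x,y)\le2^{1+|y|-|x|}$.

\smallskip
1. Let $\Omega_\vi$ be the measurable set of $\eta\in\Omega$ such that,
$\pee$-almost surely, $U_t(y)<\infty$ for all $t$ and $y$. It suffices to
check integer $t$, so $\mu(\Omega_\vi)=1$ by (\ref{moment}). For
$\eta\in\Omega_\vi$ define
\begin{equation}\label{def}
\eta_t=(\eta+N_t)^\circ=\eta+N_t-\Delta U_t .
\end{equation}
If $\eta\in\Omega_0\cap\Omega_\vi$, then (\ref{balance}) shows that
almost surely $\eta^V_t\to\eta_t$ for all $t$. In particular $\eta_t$ has
law $\mu$ under $\mu\times\pee$.

Fix any $\eta\in\Omega_\vi$ and $t\ge0$. By Lemma~\ref{stab}, almost
surely $\eta_t+N_{t+s}-N_t$ is stabilizable for all $s\ge0$, and
\[
\eta_{t+s}=(\eta_t+N_{t+s}-N_t)^\circ .
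\]
The process $(N_{t+s}-N_t)_{s\ge0}$ is a copy of $N$ independent of the
past. So $\eta_t\in\Omega_\vi$ almost surely, by Fubini's theorem, and
(\ref{def}) is a Markov process on $\Omega_\vi$ with transition operators
$P_sf(\eta)=\E f((\eta+N_s)^\circ)$.

\smallskip
2. The functions $t\mapsto U_t(y)$ are finite and nondecreasing, so
$\eta_{t+}=\eta+N_t-\Delta U_{t+}$ exists and is cadlag. By
(\ref{moment}), $\E_\mu U_t(y)$ is continuous in $t$. Hence for each $t$,
almost surely $U_{t+}=U_t$ and $\eta_{t+}=\eta_t$. \QED

\noindent{\bf Proof of Theorem \ref{extended}:} Convergence and the
Markov property were just proved for every starting point in
$\Omega_0\cap\Omega_\vi$. This set is closed under lowering heights, so
the indicator of its complement is nondecreasing. Its integral is zero
under $\mu$, hence also under $\mu'$. \QED

\subsection{Infinite volume semigroup}

\noindent{\bf Proof of Theorem \ref{process}, parts 3 and 4:} By the
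Markov property and stationarity, $(P_t)$ is a contraction semigroup on
$L^1(\mu)$, and so is $(e^{tL_V})$. Let $f$ depend on the heights in a
finite set $D$, and let $\bar D$ consist of $D$ and its neighbors. For
$V\supset D$ put
\[
\epsilon_V=2\|f\|_\infty\sum_{y\in\bar D}\sum_{x\notin V}\vi(x)G(x,y).
\]
By (\ref{moment}), $\epsilon_V\to0$ as $V\uparrow S$. On $D$ we have
$\eta_t-\eta^V_t=-\Delta(U_t-U^V_t)$ and, for $x\notin V$,
$a_x\eta-\eta=-\Delta n(x,\cdot,\eta)$. The functions $U_t-U_t^V$ and
$n(x,\cdot,\eta)$ take values in $\Z_+$, so
\begin{align*}
|f(\eta_t)-f(\eta^V_t)|&\le2\|f\|_\infty\sum_{y\in\bar D}
\big(U_t(y)-U^V_t(y)\big),\\
|f(a_x\eta)-f(\eta)|&\le2\|f\|_\infty\sum_{y\in\bar D}n(x,y,\eta)
\qquad(x\notin V).
\end{align*}
Taking expectations, we see that the series $Lf$ converges absolutely in
$L^1(\mu)$ and that
\begin{equation}\label{error}
\|P_tf-e^{tL_V}f\|_1\le t\,\epsilon_V,\qquad
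\|Lf-L_Vf\|_1\le\epsilon_V .
\end{equation}
The first bound proves part 3 for local $f$. It extends to all of
$L^1(\mu)$, since local functions are dense and the operators are
contractions. As $L_V$ is bounded, $(e^{tL_V}f-f)/t\to L_Vf$ when
$t\downarrow0$, and (\ref{error}) yields
\[
\limsup_{t\downarrow0}\Big\|\frac{P_tf-f}{t}-Lf\Big\|_1\le2\epsilon_V .
\]
Letting $V\uparrow S$ proves part 4. \QED

\end{document}
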